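\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}

\title[An elementary approach to Cassels' problem]{Simultaneous Diophantine approximation --- an elementary approach to Cassels' problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns a problem of Cassels on small values of a product of affine linear forms at integral points. Gorodnik and Vishe showed that, for almost all linear parts and all shifts, these values approach zero at a rate given by a five times iterated logarithm. We give a short elementary proof of their theorem, which also reduces the number of logarithms to two. The method is to compare, at different scales, the measures of the sets of shifts that have not yet been approximated.
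\end{abstract}

\maketitle

\section{Introduction}

For a real number $u$, we write $\langle u\rangle$ for its distance to $\ZZ$. According to the Littlewood conjecture, $\liminf_{q\to\infty}q\langle qu\rangle\langle qv\rangle=0$ for all $u,v\in\RR$. We are interested in the inhomogeneous property
\begin{equation}\label{eq:cassels}
\liminf_{|q|\to\infty}|q|\langle qu-\alpha\rangle\langle qv-\beta\rangle=0
\quad\hbox{for all $\alpha,\beta\in\RR$.}
\end{equation}
Solving a problem of Cassels \cite[p.~307]{C}, Shapira \cite{S} proved that almost every pair $(u,v)$ has this property. It fails when $1,u,v$ are rationally dependent \cite{S}, and Moshchevitin \cite{M} recently found independent examples where it fails too. A $p$-adic analogue of Shapira's theorem appears in \cite{AGVY}.

When one of the two shifts is fixed in advance, metric results that save a power of $\log q$ are available (see \cite{HJK,CZ,CT,HSSZ}). With both shifts arbitrary, the only rate we know of is due to Gorodnik and Vishe \cite{GV}. They proved that, for some $\delta>0$ and almost all $(u,v)$, the factor $(\log_{(5)}|q|)^\delta$ may be inserted in \eqref{eq:cassels}, where $\log_{(s)}$ stands for $\max(1,\log|x|)$ iterated $s$ times. Their proof follows orbits of the diagonal group near a compact orbit coming from a totally real field. It uses exponential mixing, Wang's effective version \cite{W} of Berend's theorem, and Baker's theorem on linear forms in logarithms, and it splits into three cases according to the Diophantine type of the shift.

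Our purpose is to give a proof that needs none of these tools and treats all shifts alike. Apart from basic measure theory, the only result we quote is Minkowski's second theorem. The proof also yields a better rate, so the following statement contains \cite[Theorem~1]{GV}.

\begin{thm}\label{th:pairs}
Let $0<\delta<1$. Then almost every $(u,v)\in\RR^2$ satisfies
$$
\liminf_{q\to+\infty}\;(\log_{(2)}q)^\delta\, q\langle qu-\alpha\rangle\langle qv-\beta\rangle=0
\quad\hbox{for all $\alpha,\beta\in\RR$.}
$$
\end{thm}

The same argument applies to general grids, that is, to translates of lattices in $\RR^d$. For $z\in\RR^d$, let $N(z):=z_1\cdots z_d$, and let $\|z\|$ be the maximum norm. We use the terminology of \cite{GV}.

\begin{defn}
Given a positive function $h$, a grid is \emph{$h$-multiplicatively approximable} if it contains arbitrarily long vectors $z$ with $0<|N(z)|<h(\|z\|)^{-1}$.
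\end{defn}

\begin{thm}\label{th:lattices}
Let $d\ge3$, $0<\delta<1$, and $h(x)=(\log_{(2)}x)^\delta$. Then for almost every lattice $\Delta$ in $\RR^d$, all the grids $\Delta+w$, $w\in\RR^d$, are $h$-multiplicatively approximable.
\end{thm}

This contains \cite[Theorem~2]{GV}. The condition $d\ge 3$, which is implicit there, is necessary by a theorem of Davenport (see \cite[\S1.2]{S}).

Here is the idea of the proof. Consider the set of shifts that appear to admit no product smaller than $\ve$ when they are known only up to a box of volume $e^{-n}$, and let $e^{-F(n)}$ be its typical measure. A single shift that really admits no such product contributes a whole box, so it forces $F(n)\ll n$. On the other hand, the Ruzsa triangle inequality essentially gives $F(2n)\ge 2F(n)-O(1)$. When $d\ge3$, the information used in this inequality is insensitive to a small shear of the lattice, and averaging over the shear gains a further term linear in $n$. Hence $F(n)$ grows at least like $n\log n$, which is a contradiction.

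Several ingredients have earlier sources. Shearing a grid to move one of its points towards a coordinate hyperplane is a step in both \cite{S} and \cite{GV}. Estimating the uncovered part of a torus is classical in the theory of lattice coverings \cite{Ro}. The mass distribution in Section~\ref{sec:doubling} is a standard device for mean porous sets (cf.\ \cite{KR}), and the accumulation of a small gain over many scales is in the spirit of Tao's entropy decrement argument \cite{T}. The way we use higher rank was suggested by the principle that non-resonance implies invariance \cite{BRW}. No result of these papers is used below.

Section~\ref{sec:prelim} restates the problem in terms of coverings and bounds covering radii on average. Section~\ref{sec:uncovered} introduces the sets of uncovered shifts, and Section~\ref{sec:doubling} proves the inequality for $F$. The theorems are deduced in Section~\ref{sec:proof}.

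\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge3$, and $e_1,\ldots,e_d$ is the standard basis of $\RR^d$. Inequalities between vectors are understood coordinatewise. For a vector $r>0$, an \emph{$r$-box} is a translate of $\prod_i[0,r_i]$. The space of unimodular lattices in $\RR^d$ is denoted by $X$.

\subsection{Reformulation as a covering problem}
For $c,M\in\NN$, we set
$$
\mathcal{W}(c,M):=\{z\in\RR^d:\, z>0,\ N(z)<c/M,\ \|z\|<\exp(M^{cM})\}.
$$
Let $\mathcal{B}(c,M)\subset X$ consist of the lattices having a translate that misses $\mathcal{W}(c,M)$. This set is closed, because $\mathcal{W}(c,M)$ is open and the translations can be taken locally bounded. We consider the following property of $\Delta\in X$:
\begin{equation}
\exists\, c\in\NN:\quad \Delta\notin\mathcal{B}(c,M)\ \hbox{ for infinitely many $M$.}\tag{C}
\end{equation}

\begin{prop}\label{p:reform}
If $\Delta$ has property {\rm (C)}, then every grid $\Delta+w$ contains a sequence of vectors $z>0$ along which $\|z\|\to\infty$ and $(\log_{(2)}\|z\|)^\delta N(z)\to0$ for all $\delta\in(0,1)$.
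\end{prop}

\begin{proof}
For infinitely many $M\ge2$, the grid has a point $z\in\mathcal{W}(c,M)$, and
$$
0<N(z)\le(\log_{(2)}\|z\|)^\delta N(z)\le (cM\log M)^\delta\, c/M .
$$
The right-hand side tends to zero. As the grid is discrete, this also forces $\|z\|\to\infty$.
\end{proof}

\subsection{A family of grids}
From now on $\Delta\in X$ is fixed, and implied constants may depend on it. Let $m$ be the Haar probability measure on the torus $\TT:=\RR^d/\Delta$. We equip $Q:=\{0\}\times[0,1)^{d-1}$ with the $(d-1)$-dimensional Lebesgue measure $|\cdot|$. For $x\in\{0\}\times\RR^{d-1}$ and $z\in\RR^d$, let
$$
g_xz:=z+z_1x\quad\hbox{and}\quad \pi_x(z):=g_x^{-1}z+\Delta\in\TT.
$$
The translates of the lattice $g_x\Delta$ are the fibres of the homomorphism $\pi_x$, and the fibre over $w\in\TT$ meets a set $C$ if and only if $w\in\pi_x(C)$. We note that
\begin{equation}\label{eq:shear}
\pi_x(z)=\pi_{x+te_2}(z+tz_1e_2)\quad\hbox{for $t\in\RR$.}
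\end{equation}

\subsection{Covering radii}
For $\rho>0$ with $N(\rho)=1$, let $\ell_x(\rho)$ be the least $\ell$ such that $\pi_x$ maps one, and hence every, $\ell\rho$-box onto $\TT$. Comparing volumes, we see that $\ell_x(\rho)\ge1$. If $0<r\le\rho$ and $\ell\ge1$, then an $\ell\rho$-box can be covered by $\prod_i\lceil\ell\rho_i/r_i\rceil\le(2\ell)^d/N(r)$ translates of an $r$-box. Therefore,
\begin{equation}\label{eq:box}
m(\pi_x(P))\ge\frac{N(r)}{(2\ell_x(\rho))^{d}}\quad\hbox{for every $r$-box $P$ with $r\le\rho$.}
\end{equation}

\begin{lem}\label{l:radius}
There exists $c_0=c_0(\Delta)\ge1$ such that $\int_Q\ell_x(\rho)\,dx\le c_0$ whenever $N(\rho)=1$ and $0<\rho_2,\ldots,\rho_d\le1$.
\end{lem}

\begin{proof}
Let $\lambda_1\le\cdots\le\lambda_d$ be the successive minima of $\operatorname{diag}(\rho)^{-1}g_x\Delta$ for the maximum norm. By Minkowski's second theorem \cite[Ch.~VIII]{C}, $\lambda_1\cdots\lambda_d\le1$. Independent vectors realising the minima span a parallelepiped whose lattice translates cover $\RR^d$, so
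$$
\ell_x(\rho)\le d\lambda_d\le d\lambda_1^{1-d}.
$$
Hence, it suffices to show that $|\{x\in Q:\lambda_1<\theta\}|\ll\theta^d$ when $2\theta$ is smaller than the norm of every non-zero vector of $\Delta$.

If $\lambda_1<\theta$, then some non-zero $z\in\Delta$ satisfies
$$
|z_1|<\theta\rho_1\quad\hbox{and}\quad |z_i+x_iz_1|<\theta\rho_i\quad\hbox{for $i\ge2$.}
$$
This gives $\|z\|\le|z_1|+\theta\le|z_1|+\|z\|/2$, so that $\|z\|\le2|z_1|<2\theta\rho_1$. For each such $z$, the displayed inequalities confine $x$ to a set of measure at most $\prod_{i\ge2}(4\theta\rho_i/\|z\|)$. Since $\sum_{z\in\Delta,\,0<\|z\|<R}\|z\|^{1-d}\ll R$, the total measure is $\ll\theta^{d}N(\rho)=\theta^d$.
\end{proof}

\section{Uncovered sets}\label{sec:uncovered}

In this section and the next, we fix integers $K\ge1$ and $M\ge(13K)^d$, and put $\ve:=(13K)^d/M\le 1$. For a vector $r>0$, we define
$$
C(r):=\{z>0:\,N(z+r)<\ve\}\quad\hbox{and}\quad S_x(r):=\TT\setminus\pi_x(C(r)).
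$$
Thus $S_x(r)$ consists of the shifts for which no small product is visible at resolution $r$. The set $\{(x,w):w\in S_x(r)\}$ is closed, which ensures measurability in what follows. Since $\ve\le1$,
\begin{equation}\label{eq:size}
z+r<r/N(r)\quad\hbox{for all $z\in C(r)$.}
\end{equation}

We need two facts about the effect of a shear. The first is that an uncovered shift remains uncovered, at a coarser resolution, when both the shift and the lattice are slightly perturbed. For a vector $s>0$, let $B(s):=\prod_i[s_i/4,s_i/2]$.

\begin{lem}\label{l:stable}
If $0<r\le s/4$ and $|t|\le N(s)s_2/(4s_1)$, then
$$
S_{x+te_2}(r)-\pi_x(B(s))\subset S_x(s).
$$
\end{lem}

\begin{proof}
Suppose that $b\in B(s)$ and $w-\pi_x(b)\notin S_x(s)$. Then $w=\pi_x(z+b)$ with $z\in C(s)$. By \eqref{eq:shear}, $w=\pi_{x+te_2}(z')$, where $z':=z+b+t(z_1+b_1)e_2$. It follows from \eqref{eq:size} that $|t|(z_1+b_1)\le s_2/4$, so $z\le z'\le z+3s/4$. Hence, $z'>0$ and $N(z'+r)\le N(z+s)<\ve$, which shows that $w\notin S_{x+te_2}(r)$.
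\end{proof}

The second fact is that a longer shear covers any given shift for a definite proportion of the time.

\begin{lem}\label{l:hole}
Let $N(\rho)=1$, $0<Mr\le\rho$, and $\tau:=\rho_2/\rho_1$. Divide a segment $J=\{y+te_2:0\le t<\tau\}$ into $M$ equal half-open parts. If $\ell_x(\rho)\le K$ for some $x\in J$, then for every $w\in\TT$ there is a part $J'$ such that $w\notin S_{x'}(r)$ for all $x'\in J'$.
\end{lem}

\begin{proof}
For $|t|\le\tau$, the map $z\mapsto z+tz_1e_2$ sends a $K\rho$-box into a $2K\rho$-box. So \eqref{eq:shear} gives $\ell_y(\rho)\le2K$, and we can write $w=\pi_y(z)$ with
$$
-2K\rho_2\le z_2\le0\quad\hbox{and}\quad 4K\rho_i\le z_i\le6K\rho_i\quad\hbox{for $i\ne2$.}
$$
Then $t_0:=-z_2/z_1$ lies in $[0,\tau/2]$, so the range $t_0<t\le t_0+2\tau/M$ includes one of the parts of $J$. For $t$ in this range, the vector $z':=z+tz_1e_2$ has $0<z'_2\le12K\rho_2/M$, and
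$$
N(z'+r)\le(7K)^{d-1}\cdot13K/M<\ve.
$$
Thus $z'\in C(r)$ and $w=\pi_{y+te_2}(z')\notin S_{y+te_2}(r)$.
\end{proof}

\section{A doubling estimate}\label{sec:doubling}

By a \emph{scale of level $n$} we mean a vector $r$ whose coordinates are integral powers of $M$, with
$$
N(r)=M^{-n}\quad\hbox{and}\quad r_2,\ldots,r_d\le M^{-n}.
$$
In particular, Lemma~\ref{l:radius} applies to all scales of level $0$. Given a measurable set $E\subset Q$, we define
$$
F(n):=\inf_r\int_E\log\frac1{m(S_x(r))}\,dx\in[0,\infty],
$$
where $r$ runs over the scales of level $n$. The following estimate is the heart of the proof.

\begin{prop}\label{p:double}
Suppose that $|E|\ge2c_0/K$, and let $c_1:=1+8dc_0$. Then for every $n\ge1$,
$$
F(2n+d)\ge2F(n)+\frac{|E|}{2M}\,n-c_1.
$$
\end{prop}

The term $2F(n)$ comes from the Ruzsa triangle inequality (see \cite[Ch.~2]{TV}), whose proof we recall.

\begin{lem}\label{l:ruzsa}
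Let $S,A,A'\subset\TT$ be Borel sets and $P,P'\subset\TT$ compact sets such that $S-P\subset A$ and $S-P'\subset A'$. Then $m(S)\,m(P-P')\le m(A)\,m(A')$.
\end{lem}

\begin{proof}
If $a=p-p'$ with $p\in P$ and $p'\in P'$, then $A\cap(A'-a)$ contains $S-p$. It remains to note that $\int_\TT m(A\cap(A'-a))\,dm(a)=m(A)\,m(A')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:double}]
Let $r$ be a scale of level $2n+d$. We introduce two scales of level $n$,
\begin{align*}
r'&:=M\cdot(r_1,\,r_2,\,M^nr_3,\,r_4,\ldots,r_d),\\
r''&:=M\cdot(r_1,\,M^nr_2,\,r_3,\,r_4,\ldots,r_d),
\end{align*}
and the following scales of level $0$:
\begin{align*}
\rho&:=M\cdot(r_1,\,M^nr_2,\,M^nr_3,\,r_4,\ldots,r_d),\\
\rho^{(j)}&:=M\cdot(M^{n+j}r_1,\,r_2,\,M^{n-j}r_3,\,r_4,\ldots,r_d),\qquad 1\le j\le n.
\end{align*}
All of them are $\ge Mr$. It is here that the third coordinate is needed.

For $1\le j\le n+1$, let $\tau_j:=M^{-n-j}r_2/r_1$. Since $r_2\le1\le r_1$, this is a negative power of $M$. So we can partition $Q$ into half-open segments of length $\tau_j$ parallel to $e_2$, which we call \emph{$j$-segments}. Let $I(x)$ be the $1$-segment containing $x$, and let
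$$
S^*_x:=\bigcup_{y\in I(x)}S_y(r).
$$
We first bound the measure of $S_x^*$, and then show that $S_x(r)$ is usually a very small part of it.

\medskip

\noindent\underline{Step 1:} {\it the measure of $S_x^*$.}
Both $s=r'$ and $s=r''$ satisfy $r\le s/4$ and $\tau_1\le N(s)s_2/(4s_1)$. Hence, by Lemma~\ref{l:stable},
$$
S_x^*-\pi_x(B(r'))\subset S_x(r')\quad\hbox{and}\quad S_x^*-\pi_x(B(r''))\subset S_x(r'').
$$
As $\rho_i=\max(r'_i,r''_i)$, the set $B(r')-B(r'')$ contains a $(\rho/4)$-box. So Lemma~\ref{l:ruzsa} and \eqref{eq:box} give
\begin{equation}\label{eq:step1}
m(S_x^*)\le(8\ell_x(\rho))^d\,m(S_x(r'))\,m(S_x(r'')).
\end{equation}

\medskip

\noindent\underline{Step 2:} {\it the gain from shearing.}
Let $\nu(x)$ be the number of $j\in\{1,\ldots,n\}$ for which $\ell_x(\rho^{(j)})\le K$. By Lemma~\ref{l:radius} and Markov's inequality,
\begin{equation}\label{eq:nu}
\int_E\nu(x)\,dx\ge n\left(|E|-c_0/K\right)\ge n|E|/2.
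\end{equation}

Fix a $1$-segment $I$ and $w\in\TT$. We give $I$ the mass $\tau_1$ and pass it down for $j=1,\ldots,n$ as follows. If a $j$-segment contains a point $x$ with $\ell_x(\rho^{(j)})\le K$, then Lemma~\ref{l:hole} applies to it, since $\tau_j=\rho_2^{(j)}/\rho_1^{(j)}$. In this case we omit the part provided by that lemma and share the mass equally among the other $M-1$ parts. Otherwise, we share it equally among all $M$ parts. Finally, we spread the mass of each $(n+1)$-segment uniformly over it.

If $x\in I$ and $w\in S_x(r)$, then $x$ lies in no omitted part, so the resulting density at $x$ is at least $(1-1/M)^{-\nu(x)}\ge e^{\nu(x)/M}$. Therefore,
$$
\int_I e^{\nu(x)/M}\,1_{S_x(r)}(w)\,dx_2\le\tau_1.
$$
We integrate this over $w$ in the set $S_x^*$, which is the same for all $x\in I$ and contains $S_x(r)$. This shows that the function
$$
\psi(x):=e^{\nu(x)/M}\,\frac{m(S_x(r))}{m(S_x^*)}\qquad(\hbox{with }0/0:=0)
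$$
has average at most $1$ on every $1$-segment. Hence, $\int_Q\psi(x)\,dx\le1$.

\medskip

Now the definition of $\psi$, the bound \eqref{eq:step1}, and the inequality $t\le e^t$ yield
$$
m(S_x(r))\le\exp\left(\psi(x)+8d\,\ell_x(\rho)-\frac{\nu(x)}M\right)m(S_x(r'))\,m(S_x(r'')).
$$
We take logarithms and integrate over $E$. By \eqref{eq:nu} and Lemma~\ref{l:radius},
$$
\int_E\log\frac1{m(S_x(r))}\,dx\ge2F(n)+\frac{n|E|}{2M}-1-8dc_0.
$$
Since $r$ was an arbitrary scale of level $2n+d$, the proposition follows.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Both theorems are consequences of the next proposition.

\begin{prop}\label{p:main}
For every $\Delta\in X$ and almost every $x\in Q$, the lattice $g_x\Delta$ has property {\rm (C)}.
\end{prop}

\begin{proof}
Given $\eta\in(0,1)$, we fix an integer $K\ge2c_0/\eta$ and set
$$
c:=(13K)^d\quad\hbox{and}\quad E_M:=\{x\in Q:\,g_x\Delta\in\mathcal{B}(c,M)\}.
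$$
We claim that $|E_M|<\eta$ for all large $M$. If $g_x\Delta$ fails (C), then $x$ belongs to all but finitely many of the sets $E_M$. So by the claim and Fatou's lemma, such $x$ form a set of measure at most $\eta$. As $\eta$ is arbitrary, this will prove the proposition.

Suppose that $M$ is large and $|E_M|\ge\eta$. Then Proposition~\ref{p:double} applies with $E=E_M$ and $\ve=c/M$. The numbers $n_k:=d(2^k-1)$, $k\ge1$, satisfy $n_{k+1}=2n_k+d$ and $2^k\le n_k\le d2^k$, so that
$$
\frac{F(n_{k+1})}{2^{k+1}}\ge\frac{F(n_k)}{2^k}+\frac\eta{4M}-\frac{c_1}{2^{k+1}}.
$$
We iterate this, starting from $F(n_1)\ge0$, up to $k:=\lceil cM\log M\rceil+1$. Since $c\eta\ge8d$, we obtain
\begin{equation}\label{eq:lower}
\frac{F(n_k)}{2^k}\ge\frac{(k-1)\eta}{4M}-c_1\ge2d\log M-c_1.
\end{equation}

For an upper bound, we write $n=n_k$ and consider the scales
$$
r:=(M^{(d-2)n},M^{-n},\ldots,M^{-n})\quad\hbox{and}\quad \rho:=(M^{(d-1)n},M^{-n},\ldots,M^{-n}),
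$$
of levels $n$ and $0$ respectively. By \eqref{eq:size}, every $z\in C(r/4)$ satisfies
$$
\|z\|<4^{d-1}M^{(d-1)n}\le M^{dn}\le\exp(M^{cM}),
$$
where the last inequality holds for large $M$ because $n\le4dM^{cM\log2}$ and $\log 2<1$. Thus $C(r/4)\subset\mathcal{W}(c,M)$, and so $S_x(r/4)$ is non-empty for every $x\in E_M$. For these $x$, Lemma~\ref{l:stable} with $t=0$ shows that $S_x(r)$ contains a translate of $-\pi_x(B(r))$. Hence, by \eqref{eq:box},
$$
m(S_x(r))\ge M^{-n}(8\ell_x(\rho))^{-d}.
$$
Lemma~\ref{l:radius} now gives $F(n)\le n\log M+8dc_0$, and consequently
$$
\frac{F(n_k)}{2^k}\le d\log M+c_1.
$$
Since $c_1$ does not depend on $M$, this contradicts \eqref{eq:lower} when $M$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pairs}]
By periodicity, we may assume that $x:=(0,u,v)\in Q$. We apply Proposition~\ref{p:main} with $\Delta=\ZZ^3$, and then Proposition~\ref{p:reform} to the grids $g_x\ZZ^3-(0,\alpha,\beta)$. For almost every $(u,v)$ and all $\alpha,\beta$, we obtain a sequence of vectors
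$$
z=(q,\,qu-a-\alpha,\,qv-b-\beta)>0,\qquad q,a,b\in\ZZ,
$$
along which $(\log_{(2)}\|z\|)^\delta N(z)\to0$. For each fixed $q$, the product $N(z)$ is bounded away from zero on positive vectors of this form, so $q\to+\infty$ along the sequence. The theorem follows because $q\le\|z\|$ and $q\langle qu-\alpha\rangle\langle qv-\beta\rangle\le N(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lattices}]
The conclusion of Proposition~\ref{p:reform} is unaffected by rescaling the lattice. It is therefore enough to show that the Borel set $\mathcal{N}\subset X$ of lattices failing (C) is null for the $\operatorname{SL}(d,\RR)$-invariant measure $\mu$ on $X$. By invariance, Fubini's theorem, and Proposition~\ref{p:main},
\[
\mu(\mathcal{N})=\int_Q\mu(g_x^{-1}\mathcal{N})\,dx=\int_X|\{x\in Q:\,g_x\Delta\in\mathcal{N}\}|\,d\mu(\Delta)=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

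\bibitem{AGVY} M.~Aka, A.~Gorodnik, P.~Vishe and Y.~Yifrach, \emph{The fully inhomogeneous $p$-adic Littlewood conjecture}, arXiv:2609.26137.

\bibitem{BRW} A.~Brown, F.~Rodriguez Hertz and Z.~Wang, \emph{Invariant measures and measurable projective factors for actions of higher-rank lattices on manifolds}, Ann. of Math. 196 (2022), 941--981.

\bibitem{C} J.~W.~S.~Cassels, \emph{An introduction to the geometry of numbers}, Springer, Berlin, 1997.

\bibitem{CT} S.~Chow and N.~Technau, \emph{Dispersion and Littlewood's conjecture}, arXiv:2307.14871.

\bibitem{CZ} S.~Chow and A.~Zafeiropoulos, \emph{Fully inhomogeneous multiplicative Diophantine approximation of badly approximable numbers}, arXiv:2103.03605.

\bibitem{GV} A.~Gorodnik and P.~Vishe, \emph{Simultaneous Diophantine approximation --- logarithmic improvements}, arXiv:1601.03525 (the version cited here). Published as \emph{Diophantine approximation for products of linear maps --- logarithmic improvements}, Trans. Amer. Math. Soc. 370 (2018), 487--507.

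\bibitem{HSSZ} M.~Hauke, A.~Shubin, E.~Stefanescu and A.~Zafeiropoulos, \emph{Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections}, arXiv:2604.02005.

\bibitem{HJK} A.~Haynes, J.~L.~Jensen and S.~Kristensen, \emph{Metrical musings on Littlewood and friends}, arXiv:1204.0938.

\bibitem{KR} P.~Koskela and S.~Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. 309 (1997), 593--609.

\bibitem{M} N.~Moshchevitin, \emph{Disproof of the inhomogeneous version of Littlewood conjecture}, arXiv:2612.15829.

\bibitem{Ro} C.~A.~Rogers, \emph{Lattice coverings of space}, Mathematika 6 (1959), 33--39.

\bibitem{S} U.~Shapira, \emph{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. 173 (2011), 543--557; arXiv:0810.4289.

\bibitem{T} T.~Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016), e8.

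\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, Cambridge, 2006.

\bibitem{W} Z.~Wang, \emph{Quantitative density under higher rank abelian algebraic toral actions}, Int. Math. Res. Not. 2011, no.~16, 3744--3821.

\end{thebibliography}

\end{document}
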